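\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,geometry,hyperref}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{hyp}{Hypothesis}[section]
\theoremstyle{remark}
\newtheorem{remark}[thm]{Remark}
\newcommand{\dR}{\mathbb R}
\newcommand{\dS}{\mathbb S}
\newcommand{\cC}{\mathcal C}
\newcommand{\cK}{\mathcal K}
\newcommand{\cQ}{\mathcal Q}
\newcommand{\Sg}{\Sigma}
\newcommand{\Omg}{\Omega}
\newcommand{\eps}{\varepsilon}
\newcommand{\lm}{\lambda}
\newcommand{\dd}{\,\mathsf d}
\newcommand{\Cp}{\operatorname{Cap}}

\begin{document}

\title[The lowest eigenvalue of a quantum ring of given area]
{Optimization of the lowest eigenvalue of a quantum ring enclosing a given area}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
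We study the planar Schr\"odinger operator $-\Delta-\alpha\delta_\Sg$ with an
attractive $\delta$-interaction on a closed curve $\Sg$. We prove that, for every
$\alpha>0$, the circle is the unique maximizer of the lowest eigenvalue among convex
curves enclosing a given area. For convex curves this strengthens the fixed-length
inequality of Exner, Harrell and Loss. The result follows from a sharp bound on the
screened capacity of a convex curve, valid at every screening length, which has
Gage's inequality $\int\kappa^2\dd s\ge\pi L/A$ as a limiting case. In an explicit
range of energies we also prove the fixed-area inequality without convexity, for
soft rings with an arbitrary transversal profile. At strong coupling the inequality
fails for boundaries of doubly connected domains.
\end{abstract}

\maketitle

\section{Introduction}

A quantum particle attracted to a closed curve is bound most weakly when the curve
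is round. Statements of this kind are known for hard-wall strips~\cite{EHL99}, for
$\delta$-interactions on loops~\cite{E05,EHL06} and, by the work of Exner and
Lotoreichik~\cite{EL21}, for soft rings whose transversal profile is an arbitrary
measure; see~\cite{EK15} for the physical background. All these results fix the
\emph{length} of the curve. The other classical constraint of spectral geometry, that
of the Faber--Krahn inequality, is the enclosed \emph{area}. It is the subject of
this paper.

For attractive surface interactions the area constraint is the harder one, unless
the ground-state energy of the circle decreases with the radius, as it does for the
exterior Robin problem~\cite{KL18}. For the interior Robin problem the fixed-area
question is Bareket's conjecture~\cite{B77}. Freitas and
Krej\v{c}i\v{r}\'ik~\cite{FK15} proved it in the plane at weak coupling and disproved
it at strong coupling by means of annuli. The exact planar threshold was found recently
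by Dai, Sun and Zhang~\cite{DSZ26}. For $\delta'$-interactions the question is raised
in~\cite[Sec.~6]{L18}.

We consider the basic model of a leaky ring, the operator
$-\Delta-\alpha\delta_\Sg$ in $L^2(\dR^2)$ with $\alpha>0$. Let $\Sg$ have length $L$
and enclose area $A$. On large circles the lowest eigenvalue
$\lm_1(\alpha\delta_\Sg)$ increases with the radius, so the fixed-length
theorem~\cite[Thm.~4.1]{EHL06} does not imply a fixed-area one. The difficulty is
visible in the asymptotics of Exner and Yoshitomi~\cite{EY02} for a smooth loop with
curvature $\kappa$,
\[
 \lm_1(\alpha\delta_\Sg)=-\frac{\alpha^2}4+
 \lm_1\Big(-\frac{\mathsf d^2}{\mathsf ds^2}-\frac{\kappa^2}4\Big)+o(1),
 \qquad\alpha\to\infty .
\]
The terms linear in $\kappa$ coming from the two sides of $\Sg$ cancel. A test
function that depends only on the distance from $\Sg$ replaces $\kappa^2$ in this
formula by $(2\pi/L)^2$, which is smaller than the required value $\pi/A$.

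Our main result, Theorem~\ref{thm:main}, solves the problem for convex curves and all
couplings. If $\Sg$ is convex and not a circle, then its lowest eigenvalue is strictly
below that of every circle with radius between $\sqrt{A/\pi}$ and $L/2\pi$. The left
endpoint gives the fixed-area inequality, and the right one is the known fixed-length
inequality. The theorem follows from a sharp estimate of the screened capacity of
$\Sg$, Theorem~\ref{thm:cap}. This estimate is a nonlocal version of Gage's
inequality~\cite{G83}
\begin{equation}\label{eq:gage}
 \int_\Sg\kappa^2\dd s\ge\frac{\pi L}{A},
\end{equation}
to which it reduces as the screening length tends to zero.

Two further results concern non-convex curves. Theorem~\ref{thm:soft} gives the
fixed-area inequality for all smooth simple loops and all transversal profiles, in an
explicit range of energies. Proposition~\ref{prop:annuli} shows that at strong coupling
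the boundary of a suitable annulus has a higher ground-state energy than the circle.
Outside the range of Theorem~\ref{thm:soft} we do not settle the question for
non-convex simple loops or for general profiles.

The main tool is a family of test functions whose level curves leave $\Sg$ with a
speed that is an affine function of the support function. Such speeds interpolate
between the homothetic level curves of P\'olya and Szeg\H{o}~\cite{PS51} and the
parallel ones of P\'olya~\cite{P60} and Payne and Weinberger~\cite{PW61}. We choose the
speed and the origin anew at each step. By Gage's theorem on positive
centers~\cite{G90}, the cost of a step is controlled by the two roots of the Steiner
polynomial. This reduces the problem to a Hamilton--Jacobi inequality in two variables,
for which we find explicit solutions. The use of Bonnesen's inequality to control the
support function comes from~\cite{G83}, and the roots of the Steiner polynomial are
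central in the work of Green and Osher~\cite{GO99} on curvature integrals.

\subsection*{Organization of the paper}
Section~\ref{sec:prelim} fixes the setting, and Section~\ref{sec:main} contains the
statements. The circle is analyzed in Section~\ref{sec:circle}. Parallel coordinates
are used in Section~\ref{sec:parallel}, and deformations with variable speed in
Section~\ref{sec:speed}. The proofs are completed in Section~\ref{sec:proofs}. The
Hamilton--Jacobi inequality is verified in Appendix~\ref{app:HJ}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Loops and parallel curves}
By a \emph{loop} we mean the boundary $\Sg$ of a bounded domain $\Omg\subset\dR^2$
that is either convex, or simply connected and $C^2$-smooth. We write $L$ for the
length of $\Sg$, $A$ for the area of $\Omg$, and
\[
 R_A:=\sqrt{A/\pi},\qquad R_L:=L/2\pi .
\]
Then $R_A\le R_L$, with equality only for circles. Let $t(x)$ be the signed distance
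from $\Sg$, negative in $\Omg$. It satisfies $t\ge-R_A$ and $|\nabla t|=1$ almost
everywhere. The length $\ell(t)$ of its level set $\Sg_t$ obeys
\begin{equation}\label{eq:level}
 \ell(t)\le L+2\pi t\qquad\text{for almost all }t>-R_L .
\end{equation}
For $C^2$-loops see~\cite{H64} and~\cite[Prop.~A.1]{S01}. For convex loops
\eqref{eq:level} follows from Steiner's formula and the monotonicity of the perimeter
under inclusion.

\subsection{Convex domains}
Let $\Omg$ be convex, with outer unit normal $\nu$ and support function
$h(\omega)=\sup_{x\in\Omg}x\cdot\omega$, $\omega\in\dS^1$. We refer to~\cite{S14} for
standard facts, including the formulas
\begin{equation}\label{eq:cauchy}
 \int_{\dS^1}h\dd\omega=L,\qquad\int_\Sg h(\nu)\dd s=2A .
\end{equation}
The \emph{Steiner radii} $0<a\le b$ of $\Omg$ are the roots of $\pi r^2-Lr+A$, so that
\[
 L=\pi(a+b),\qquad A=\pi ab .
\]
They coincide only for disks. We need the following refinement of Bonnesen's
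inequality.

\begin{prop}[Gage~\cite{G90}]\label{prop:center}
Every bounded convex planar domain has a positive center. That is, the origin can be
chosen so that $Lh-A-\pi h^2\ge0$, or equivalently $a\le h\le b$, on $\dS^1$.
\end{prop}

This property passes to Hausdorff limits, so no smoothness is required.

\subsection{The Hamiltonian}\label{ssec:ham}
We use two kinds of measures $\mu$. The first is $\mu=\alpha\delta_\Sg$, where
$\alpha>0$ and $\delta_\Sg$ is the arc length on a loop or on a finite union of loops.

The second describes the soft rings of~\cite{EL21}, which we parametrize from the
outer edge. Let $\Sg$ be a $C^2$-loop. Let $d\ge0$ be such that the map
$(x,t)\mapsto x+t\nu(x)$ is injective and $1+t\kappa(x)>0$ on $\Sg\times[-d,0]$. Then
$d<R_A$, and equality holds in~\eqref{eq:level} for $t\in[-d,0]$. A \emph{profile} is
a nonzero finite positive measure $\mu_\bot$ on $[-d,0]$, and we set
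\begin{equation}\label{eq:mu}
 \mu:=\int_{[-d,0]}\delta_{\Sg_t}\dd\mu_\bot(t).
\end{equation}

In both cases the form
\[
 \mathfrak h_\mu[u]:=\int_{\dR^2}|\nabla u|^2\dd x-\int_{\dR^2}|u|^2\dd\mu,
 \qquad u\in H^1(\dR^2),
\]
defines a self-adjoint operator with essential spectrum $[0,\infty)$ and lowest
eigenvalue
\begin{equation}\label{eq:minmax}
 \lm_1(\mu)=\inf_{u\ne0}\frac{\mathfrak h_\mu[u]}{\|u\|^2_{L^2(\dR^2)}}<0;
\end{equation}
see~\cite{BEKS94} and~\cite[Sec.~2.3]{EL21}.

\subsection{Screened capacity}
For a loop $\Sg$ and $k>0$ let
\[
 \Cp_k(\Sg):=\min\Big\{\int_{\dR^2}\big(|\nabla u|^2+k^2u^2\big)\dd x\colon
 u\in H^1(\dR^2;\dR),\ u|_\Sg=1\Big\}.
\]
Then $\Cp_k(\Sg)=\Cp_1(k\Sg)$ and $\Cp_1(\Sg)=E_+(\Omg)+E_-(\Omg)$, where
\[
 E_+(\Omg):=\min_{u|_\Sg=1}\|u\|^2_{H^1(\dR^2\setminus\overline\Omg)},\qquad
 E_-(\Omg):=\min_{u|_\Sg=1}\|u\|^2_{H^1(\Omg)} .
\]
Throughout, $+$ refers to the exterior and $-$ to the interior. The letter $\eps$
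stands for either sign and is identified with $\pm1$.

\begin{lem}\label{lem:cont}
The functionals $E_\pm$ are continuous on bounded convex domains with respect to the
Hausdorff distance.
\end{lem}

\begin{proof}
Both quantities
\begin{align*}
 |\Omg|+E_+(\Omg)&=\min\big\{\|u\|^2_{H^1(\dR^2)}\colon u=1\text{ on }\Omg\big\},\\
 |\Omg|-E_-(\Omg)&=\max_{v\in H^1_0(\Omg)}\int_\Omg\big(2v-v^2-|\nabla v|^2\big)\dd x
\end{align*}
are non-decreasing under inclusion. Scaling gives
$E_\pm(\Omg)\le E_\pm(c\,\Omg)\le c^2E_\pm(\Omg)$ for $c\ge1$. If $\Omg_n\to\Omg$ and
$0\in\Omg$, then $c_n^{-1}\Omg\subset\Omg_n\subset c_n\Omg$ for large $n$, with
$c_n\to1$. The claim follows.
\end{proof}

\section{Main results}\label{sec:main}

\begin{hyp}\label{hyp}
The loop $\Sg$ is not a circle, and $\cC$ is a circle of radius $R\in[R_A,R_L]$.
\end{hyp}

The case of main interest is $R=R_A$, when $\Sg$ and $\cC$ enclose the same area.

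\begin{thm}\label{thm:main}
Assume Hypothesis~\ref{hyp} and let $\Sg$ be convex. Then
\[
 \lm_1(\alpha\delta_\Sg)<\lm_1(\alpha\delta_\cC)\qquad\text{for every }\alpha>0 .
\]
In particular, the circle is the unique maximizer of the lowest eigenvalue among convex
loops enclosing a given area.
\end{thm}

The test function in the proof is the minimizer for the screened capacity, and the
substance of the theorem is the following estimate. Here $I_n$ and $K_n$ are the
modified Bessel functions.

\begin{thm}\label{thm:cap}
Assume Hypothesis~\ref{hyp} and let $\Sg$ be convex. Then, for every $k>0$,
\[
 \frac{\Cp_k(\Sg)}{L}<\frac{\Cp_k(\cC)}{2\pi R}=\frac1{R\,I_0(kR)K_0(kR)} .
\]
\end{thm}

For $kR\le3$, and for very thin domains, parallel coordinates suffice. In the remaining
case we bound $E_+$ and $E_-$ separately by a maximum principle on the space of convex
domains. The two bounds contain correction terms of opposite signs, which cancel
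exactly in the sum.

\begin{cor}\label{cor:kernel}
Assume Hypothesis~\ref{hyp} and let $\Sg$ be convex. Let
$G(r)=\int_0^\infty K_0(kr)\dd m(k)$, where $m$ is a nonzero positive measure, and
suppose that $\int_0^1G(r)\dd r<\infty$. Then
\[
 \frac1L\int_\Sg\int_\Sg G(|x-y|)\dd s(x)\dd s(y)>
 \frac1{2\pi R}\int_\cC\int_\cC G(|x-y|)\dd s(x)\dd s(y).
\]
This applies to $G(r)=K_0(kr)$ and to the Riesz kernels $G(r)=r^{-p}$, $0<p<1$.
\end{cor}

\begin{remark}
For a $C^2$-loop and $G(r)=K_0(kr)/2\pi$, the left-hand side equals
$\frac1{2k}+\frac1{16k^3L}\int_\Sg\kappa^2\dd s+o(k^{-3})$ as $k\to\infty$. With $R=R_A$
we recover~\eqref{eq:gage}. Since \eqref{eq:gage} fails for some non-convex loops,
see~\cite{G83,FKN16}, convexity cannot be dropped from Theorem~\ref{thm:cap}. An
extension of Theorem~\ref{thm:main} to all simple loops would therefore need test
functions that are not constant on $\Sg$.
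\end{remark}

Exner and Lotoreichik showed that the strongest binding among profiles of given total
mass is produced by a Dirac measure~\cite[Thm.~3.6]{EL21}. Together with
Theorem~\ref{thm:main} this solves the problem in which both the shape and the profile
vary. We write $\mu_\circ$ for the measure~\eqref{eq:mu} built on $\cC$.

\begin{cor}\label{cor:maxmin}
Assume Hypothesis~\ref{hyp}, let $\Sg$ be convex and $C^2$-smooth, and let $d$ be as in
Subsection~\ref{ssec:ham}. Then, for every $\alpha>0$,
\[
 \inf_{\mu_\bot([-d,0])=\alpha}\lm_1(\mu)<
 \inf_{\mu_\bot([-d,0])=\alpha}\lm_1(\mu_\circ).
\]
\end{cor}

At moderate energies the comparison holds for each profile separately, and convexity
is not needed.

\begin{thm}\label{thm:soft}
Assume Hypothesis~\ref{hyp}, let $\Sg$ be $C^2$-smooth, and let $\mu_\bot$ be any
profile as in Subsection~\ref{ssec:ham}. If $\lm_1(\mu_\circ)\ge-9/R^2$, then
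$\lm_1(\mu)<\lm_1(\mu_\circ)$.
\end{thm}

For $\mu=\alpha\delta_\Sg$ the condition reads
$\alpha R\le1/(I_0(3)K_0(3))=5.89\ldots$ At strong coupling some geometric restriction
is necessary. The following example is modelled on that of~\cite{FK15}.

\begin{prop}\label{prop:annuli}
Let $\cC$ be a circle of radius $R$. If $\alpha R$ is large enough, there is an annulus
$\Omg$ of area $\pi R^2$ with
$\lm_1(\alpha\delta_{\partial\Omg})>\lm_1(\alpha\delta_\cC)$.
\end{prop}

\section{The leaky circle}\label{sec:circle}

The properties of Bessel functions used here can be found in~\cite[Chap.~10]{NIST}. Put
\[
 \sigma_+:=\frac{K_1}{K_0},\qquad\sigma_-:=\frac{I_1}{I_0},\qquad
 \sigma(r):=\sigma_+(r)+\sigma_-(r)=\frac1{rI_0(r)K_0(r)} .
\]
For a disk of radius $R$ the minimizers for $E_+$ and $E_-$ are $K_0(|x|)/K_0(R)$ and
$I_0(|x|)/I_0(R)$, and $E_\pm=2\pi R\,\sigma_\pm(R)$. Glued together and rescaled, they
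form a positive eigenfunction. Hence
\begin{equation}\label{eq:secular}
 \lm_1(\alpha\delta_\cC)=-k^2\quad\Longleftrightarrow\quad
 \alpha=k\sigma(kR)=\frac{\Cp_k(\cC)}{2\pi R}.
\end{equation}
The functions $\sigma_\eps$ solve the Riccati equations
\begin{equation}\label{eq:riccati}
 \eps\Big(\sigma_\eps'+\frac{\sigma_\eps}r\Big)=\sigma_\eps^2-1 .
\end{equation}
We split off the beginning of their expansions at infinity,
\[
 s_\eps(r):=1+\frac\eps{2r}-\frac1{8r^2}+\frac\eps{8r^3},\qquad
 \theta_\eps:=\sigma_\eps-s_\eps .
\]
Note that $s_+>1$, and that $s_-$ is increasing with $s_-(1)=\frac14$ and
$s_-(3)=\frac{22}{27}$. Direct computation gives
\begin{align}
 \rho_\eps(r)&:=s_\eps^2-1-\eps\Big(s_\eps'+\frac{s_\eps}r\Big)
 =\frac{25}{64r^4}-\frac\eps{32r^5}+\frac1{64r^6}>0,\label{eq:rho}\\
 g_\eps(r)&:=2s_\eps-\frac\eps r=2-\frac1{4r^2}+\frac\eps{4r^3},\label{eq:g}
\end{align}
and \eqref{eq:riccati} becomes
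\begin{equation}\label{eq:theta}
 \eps\theta_\eps'=(g_\eps+\theta_\eps)\theta_\eps+\rho_\eps .
\end{equation}

\begin{lem}\label{lem:bessel}
Let $c(r):=r\big(\sigma_-'(r)-I_0(r)^{-2}\big)$.
\begin{itemize}
\item[(i)] For $0<r\le3$ we have $r\sigma_+'(r)<-\frac17$ and $c(r)<\frac17$. In
particular, $\sigma'(r)<I_0(r)^{-2}$.
\item[(ii)] For $r\ge3$ we have $-\frac1{100}<\theta_\pm(r)<0$ and $\sigma'(r)>0$.
\end{itemize}
\end{lem}

\begin{proof}
We start with a comparison principle. Let $v>0$ be smooth on $(0,\infty)$ and bounded
at infinity, and suppose that $\varrho:=v^2-1-v'-v/r>0$. Then $\sigma_+<v$. Indeed,
$y=r(\sigma_+-v)$ satisfies $y'=(\sigma_++v)y+r\varrho$, and $\sigma_+>1$. If $y$ were
non-negative at some point, it would grow exponentially, which is impossible.

(i) Take $v=1+\frac1{2r}-\frac1{8r(r+1)}$, for which $\varrho=\frac9{64r^2(r+1)^2}$.
Thus $1<\sigma_+<v$. By~\eqref{eq:riccati}, $-r\sigma_+'$ is the value at $z=\sigma_+$
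of the concave function $z\mapsto z-r(z^2-1)$. This function equals $1$ at $z=1$. At
$z=v$ it equals
\[
 \frac1{2r+1}+\frac1{4r(r+1)(2r+1)}-\frac1{64r(r+1)^2}>\frac1{2r+1}\ge\frac17 .
\]
This proves the first inequality.

For the second one we use $I_0^2=\sum_{n\ge0}a_nr^{2n}$ with
$a_n=(2n)!/(4^nn!^4)$. We have $(I_0^2)'=2I_0I_1$ and
$(r^2(I_0^2-I_1^2))'=2rI_0^2$, so
\[
 I_0^2\sigma_-'=I_0^2-I_1^2-\frac{I_0I_1}r=\sum_{n\ge0}\frac{a_nr^{2n}}{2(n+1)^2}.
\]
Therefore
\[
 c\,I_0^2=-\frac r2+\frac{r^3}{16}+\frac{r^5}{192}
 +\sum_{n\ge3}\frac r{2(n+1)^2}\,a_nr^{2n}.
\]
For $r\le3$ and $n\ge3$ we have $\frac r{2(n+1)^2}\le\frac3{32}<\frac17$. Moreover,
\[
 -\frac r2+\frac{r^3}{16}\le\frac r{16}\le\frac18+\frac{r^2}{128},\qquad
 \frac{r^5}{192}\le\frac{r^4}{64}\le\frac{3r^4}{224}+\frac{9r^2}{448}.
\]
The sum of these two bounds is less than
$\frac17\big(1+\frac{r^2}2+\frac{3r^4}{32}\big)=\frac17\sum_{n\le2}a_nr^{2n}$. Hence
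$c<\frac17$.

(ii) For $r\ge3$ we have $\rho_\pm<\frac{81}{200r^4}\le\frac1{200}$. The comparison
principle with $v=s_+$ gives $\theta_+<0$. Since
$g_++\theta_+=\sigma_++s_+-\frac1r>1$, equation~\eqref{eq:theta} yields
$\theta_+'\le\theta_++\frac{81}{200r_0^4}$ on $[r_0,\infty)$ for each $r_0\ge3$. As
$\theta_+$ is bounded there, it follows that $\theta_+(r_0)\ge-\frac{81}{200r_0^4}$.

Next, $I_0(3)=4.8807\ldots$ and $I_1(3)=3.9533\ldots$, so $\theta_-(3)=-0.0048\ldots$
For $r\ge3$ we have $g_->1.9$. Thus \eqref{eq:theta} gives $\theta_-'<0$ wherever
$\theta_-=0$, and $\theta_-'>0$ wherever $\theta_-=-\frac1{100}$. Hence $\theta_-$ stays
between these two values. Finally, by~\eqref{eq:riccati},
\[
 \frac{\sigma'}\sigma=\sigma_+-\sigma_--\frac1r
 =\frac1{4r^3}+\theta_+-\theta_->\frac1{4r^3}-\frac{81}{200r^4}>0 .\qedhere
\]
\end{proof}

\section{The method of parallel coordinates}\label{sec:parallel}

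The estimates of this section follow~\cite{P60,PW61}. The area enters when a constant
is split off the energy density, as in the analysis of the Robin problem
in~\cite{FK15} and~\cite[Sec.~2.1]{DSZ26}.

\begin{lem}\label{lem:transplant}
Let $\Sg$ be a loop, $R\in[R_A,R_L]$ and $\xi:=R_L-R$. Let $f$ be a real Lipschitz
function on $[0,\infty)$ such that $e:=f'^2+f^2$ decays exponentially. Suppose that for
almost every $r\in(0,R)$ either $e(r)\ge1$, or equality holds in~\eqref{eq:level} at
$t=r-R$. Then $u(x):=f(R+t(x))$ satisfies
\begin{align*}
 \|u\|^2_{H^1(\Omg)}&\le2\pi\int_0^Re(r)(r+\xi)\dd r-2\pi\xi R-(\pi R^2-A),\\
 \|u\|^2_{H^1(\dR^2\setminus\overline\Omg)}&\le2\pi\int_R^\infty e(r)(r+\xi)\dd r .
\end{align*}
\end{lem}

\begin{proof}
Inequality~\eqref{eq:level} reads $\ell(r-R)\le2\pi(r+\xi)$. By the co-area formula,
\[
 \|u\|^2_{H^1(\Omg)}=A+\int_0^R(e(r)-1)\,\ell(r-R)\dd r
 \le A+2\pi\int_0^R(e(r)-1)(r+\xi)\dd r .
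\]
This is the first bound. The second follows in the same way from $e\ge0$.
\end{proof}

\begin{prop}\label{prop:parallel}
Let $\Sg$ be a loop, $R\in[R_A,R_L]$ and $\xi:=R_L-R$. Then
\begin{align}
 E_-(\Omg)&\le L\sigma_-(R)+2\pi\xi\,c(R)-\frac{\pi R^2-A}{I_0(R)^2},\label{eq:in}\\
 E_+(\Omg)&\le L\sigma_+(R)+2\pi\xi R\,\sigma_+'(R).\label{eq:out}
\end{align}
Moreover,
\begin{equation}\label{eq:crude}
 E_-(\Omg)\le L\tanh(A/L),\qquad E_+(\Omg)\le L+\pi .
\end{equation}
\end{prop}

\begin{proof}
Let $f_*=I_0$ on $[0,R]$ and $f_*=I_0(R)K_0/K_0(R)$ on $[R,\infty)$. Its density
$e_*=f_*'^2+f_*^2$ is at least $1$ on $(0,R)$. For $r\ne R$ we have
$re_*=(rf_*f_*')'$ and $e_*=(r(f_*^2-f_*'^2))'$. Put $J_-=(0,R)$ and $J_+=(R,\infty)$.
Using~\eqref{eq:riccati} we obtain
\begin{equation}\label{eq:integrals}
 \int_{J_\eps}e_*r\dd r=I_0(R)^2R\sigma_\eps(R),\qquad
 \int_{J_\eps}e_*\dd r=I_0(R)^2\big(\sigma_\eps(R)+R\sigma_\eps'(R)\big).
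\end{equation}
Now apply Lemma~\ref{lem:transplant} to $f_*$ and divide by $I_0(R)^2$. Since
$L=2\pi(R+\xi)$, this gives~\eqref{eq:in} and~\eqref{eq:out}.

For the first bound in~\eqref{eq:crude} put $w=A/L$ and
$u=\cosh(\max\{w+t,0\})/\cosh w$. Since $\ell\le L$ inside $\Omg$,
\[
 \cosh^2w\;\|u\|^2_{H^1(\Omg)}\le A+L\int_0^w(\cosh2r-1)\dd r=L\sinh w\cosh w .
\]
For the second bound take $u=\exp(-t)$ and use~\eqref{eq:level}.
\end{proof}

\section{Deformations with variable speed}\label{sec:speed}

In this section $\Omg$ is convex, with Steiner radii $a\le b$. We write
\[
 S:=a+b=L/\pi,\qquad R:=\sqrt{ab}=R_A .
\]

\subsection{One step}
The next lemma deforms $\Omg$ outwards or inwards. Up to a possible loss of perimeter,
the radii $a$ and $b$ move with prescribed speeds $1/p$ and $1/q$.

\begin{lem}\label{lem:step}
Let $a<b$, let $p,q>0$, and fix $\eps$. For small $\eta>0$ there are convex domains
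$\Omg^\eta$, containing $\Omg$ if $\eps=+$ and contained in $\Omg$ if $\eps=-$, such
that $\Omg^\eta\to\Omg$ as $\eta\to0$ and
\begin{align}
 A(\Omg^\eta)&=A+\eps\eta\pi\Big(\frac bp+\frac aq\Big)+o(\eta),\qquad
 L(\Omg^\eta)\le L+\eps\eta\pi\Big(\frac1p+\frac1q\Big),\label{eq:AL}\\
 E_\eps(\Omg)&\le\mathrm e^{-2\eta}E_\eps(\Omg^\eta)
 +\eta\pi\Big(bp+aq+\frac bp+\frac aq\Big)+o(\eta).\label{eq:Estep}
\end{align}
\end{lem}

\begin{proof}
Choose the origin as in Proposition~\ref{prop:center}. On $\dS^1$ define
\[
 \chi:=\frac{b-h}{b-a}\in[0,1],\qquad V:=\frac\chi p+\frac{1-\chi}q>0 .
\]
By~\eqref{eq:cauchy} we have $\int_{\dS^1}\chi\dd\omega=\pi$,
$\int_\Sg\chi(\nu)\dd s=\pi b$ and $\int_\Sg(1-\chi(\nu))\dd s=\pi a$. Convexity of
$z\mapsto1/z$ gives $1/V\le\chi p+(1-\chi)q$. Hence
\begin{equation}\label{eq:V}
\begin{gathered}
 \int_{\dS^1}V\dd\omega=\pi\Big(\frac1p+\frac1q\Big),\qquad
 \int_\Sg V(\nu)\dd s=\pi\Big(\frac bp+\frac aq\Big),\\
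 \int_\Sg\frac{\mathsf ds}{V(\nu)}\le\pi(bp+aq).
\end{gathered}
\end{equation}
Consider the convex Lipschitz function
\[
 \tau(x):=\max_{\omega\in\dS^1}\frac{x\cdot\omega-h(\omega)}{V(\omega)}
\]
and its sublevel sets $O_z:=\{\tau<z\}$. We have $O_0=\Omg$. With $C_0:=\max(V/h)$ and
$|z|$ small,
\[
 (1-C_0|z|)\Omg\subset O_z\subset(1+C_0|z|)\Omg,
\]
so $O_z\to\Omg$ as $z\to0$. We put $\Omg^\eta:=O_{\eps\eta}$. The support function of
$O_z$ is at most $h+zV$, which gives the bound on $L(\Omg^\eta)$.

If $\tau$ is differentiable at $x\in\partial O_z$, then $\nabla\tau(x)=\nu/V(\nu)$,
where $\nu$ is the outer unit normal of $O_z$ at $x$. For the layer
$\Pi:=\{0<\eps\tau<\eta\}$ the co-area formula therefore gives
\[
 |\Pi|=\int_0^\eta\int_{\partial O_{\eps z}}V(\nu)\dd s\dd z,\qquad
 \int_\Pi|\nabla\tau|^2\dd x=\int_0^\eta\int_{\partial O_{\eps z}}
 \frac{\mathsf ds}{V(\nu)}\dd z .
\]
The surface area measure of a convex body is weakly
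continuous~\cite[Sec.~4.2]{S14}. Thus, as $z\to0$, the inner integrals converge to the
integrals over $\Sg$ in~\eqref{eq:V}. This proves the formula for $A(\Omg^\eta)$.

Finally, test $E_\eps(\Omg)$ with the function that equals $\mathrm e^{-\eps\tau}$ in
$\Pi$, and equals $\mathrm e^{-\eta}$ times the minimizer for $E_\eps(\Omg^\eta)$ beyond
$\Pi$. The contribution of $\Pi$ is at most $\int_\Pi(|\nabla\tau|^2+1)\dd x$, and
\eqref{eq:Estep} follows.
\end{proof}

\subsection{The barriers}
We work in the region
\[
 \cQ:=\{(a,b)\colon1\le a\le b,\ ab\ge9\}.
\]
Since $(a-1)(b-1)=R^2+1-S$, a pair $0<a\le b$ lies in $\cQ$ exactly when $R\ge3$ and
$S\le R^2+1$. Define
\begin{equation}\label{eq:W}
 p:=s_\eps(b)+\theta_\eps(R),\qquad q:=s_\eps(a)+\theta_\eps(R),\qquad
 W_\eps(a,b):=bp+aq .
\end{equation}
By Lemma~\ref{lem:bessel}\,(ii), on $\cQ$ we have $p,q>0.99$ if $\eps=+$, and $p>0.8$,
$q>0.24$ if $\eps=-$. Inserting the definition of $s_\eps$ gives
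\begin{equation}\label{eq:WS}
 W_\eps=S\sigma_\eps(R)-\eps(S-2R)\Big(\frac1{2R}-\frac{S+R}{8R^4}\Big).
\end{equation}
In particular, $\pi W_\eps=E_\eps$ for disks, and
\begin{equation}\label{eq:sum}
 \pi(W_++W_-)=L\,\sigma(R).
\end{equation}
On $\cQ$ we have $0\le\frac{2S-R}{8R^4}\le\frac1{4R^2}$ and $\sigma_\eps(R)>0.8$. Hence,
at fixed $R$,
\begin{equation}\label{eq:mono}
 \frac{\partial W_\eps}{\partial S}
 =\sigma_\eps(R)-\eps\Big(\frac1{2R}-\frac{2S-R}{8R^4}\Big)>0.8-\frac16>0 .
\end{equation}
The key property of $W_\eps$ is the following Hamilton--Jacobi inequality. It is proved
in Appendix~\ref{app:HJ}.

\begin{lem}\label{lem:HJ}
Let $(a,b)\in\cQ$ with $a<b$, and let $p,q$ be as in~\eqref{eq:W}. For both signs $\eps$,
\[
 D:=\frac{bp^2-b-\eps\,\partial_aW_\eps}p+\frac{aq^2-a-\eps\,\partial_bW_\eps}q>0 .
\]
\end{lem}

\subsection{A maximum principle for convex domains}
Let $\cK$ be the class of convex domains whose Steiner radii lie in $\cQ$.

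\begin{prop}\label{prop:barrier}
If $\Omg\in\cK$, then $E_-(\Omg)\le\pi W_-(a,b)$ and $E_+(\Omg)\le\pi W_+(a,b)$. The
second inequality is strict unless $\Omg$ is a disk.
\end{prop}

\begin{proof}
Put $\Psi_\eps(\Omg):=E_\eps(\Omg)/\pi-W_\eps(a,b)$. This functional vanishes on disks
and is continuous by Lemma~\ref{lem:cont}.

\emph{Step 1: the local inequality.}
Let $\Omg\in\cK$ not be a disk, and apply Lemma~\ref{lem:step} with $p,q$
from~\eqref{eq:W}. By~\eqref{eq:AL} and~\eqref{eq:mono}, the value of $W_\eps$ at the
Steiner radii of $\Omg^\eta$ is at most
\[
 W_\eps\Big(a+\frac{\eps\eta}p,b+\frac{\eps\eta}q\Big)+o(\eta)
 =W_\eps(a,b)+\eps\eta\Big(\frac{\partial_aW_\eps}p+\frac{\partial_bW_\eps}q\Big)+o(\eta).
\]
We combine this with~\eqref{eq:Estep} and use $W_\eps=bp+aq$. The result is
\[
 \Psi_\eps(\Omg)\le\mathrm e^{-2\eta}\Psi_\eps(\Omg^\eta)-\eta D+o(\eta).
\]
By Lemma~\ref{lem:HJ},
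\begin{equation}\label{eq:local}
 \Psi_\eps(\Omg^\eta)>\mathrm e^{2\eta}\Psi_\eps(\Omg)\qquad\text{for all small }\eta>0 .
\end{equation}

\emph{Step 2: the interior bound.}
We first show that $\Psi_-\le0$ on the two edges $R=3$ and $a=1$ of $\cQ$. If $R=3$,
then $6\le S\le10$. By~\eqref{eq:in}, Lemma~\ref{lem:bessel}\,(i) and~\eqref{eq:WS},
\[
 \frac{E_-}\pi\le S\sigma_-(3)+\frac{S-6}7
 \le S\sigma_-(3)+(S-6)\Big(\frac16-\frac{13}{648}\Big)\le W_- .
\]
If $a=1$, then $b\ge9$ and $A/L<1$. In this case $p>s_-(9)-0.01>0.93$ and $b\ge0.9S$.
By~\eqref{eq:crude},
\[
 E_-/\pi\le S\tanh1<0.77S<0.93\,b<W_- .
\]

Suppose now that $\Psi_-(\Omg_0)>0$ for some $\Omg_0\in\cK$. The members of $\cK$
contained in $\Omg_0$ have area at least $9\pi$, so they form a compact family by
Blaschke's selection theorem. Let $\Omg$ maximize $\Psi_-$ in this family. The maximum
is positive, so $\Omg$ is not a disk, $a>1$ and $R>3$. Hence $\Omg^\eta$ belongs to the
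same family for small $\eta$, and \eqref{eq:local} contradicts maximality.

\emph{Step 3: the exterior bound.}
For $\eps=+$ the domains $\Omg^\eta$ stay in $\cK$ when $\eta$ is small. Indeed, $R$
increases, and by~\eqref{eq:AL} the quantity $R^2+1-S$ increases by at least
\[
 \eta\Big(\frac{b-1}p+\frac{a-1}q\Big)+o(\eta)>0 .
\]
Suppose that $\Psi_+$ is positive somewhere on $\cK$. By~\eqref{eq:crude} and $W_+>0$ we
have $\Psi_+\le S+1$. Thus $S$ is bounded along a maximizing sequence for
$\mathrm e^{-S/2}\Psi_+$. After translations, Blaschke's theorem provides a maximizer
$\Omg\in\cK$, which is not a disk. By~\eqref{eq:AL} we have $S(\Omg^\eta)\le S+4\eta$.
Maximality then gives $\Psi_+(\Omg^\eta)\le\mathrm e^{2\eta}\Psi_+(\Omg)$, contrary
to~\eqref{eq:local}.

Hence $\Psi_+\le0$ on $\cK$. If $\Omg\in\cK$ is not a disk, then \eqref{eq:local} yields
$\Psi_+(\Omg)<\mathrm e^{-2\eta}\Psi_+(\Omg^\eta)\le0$.
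\end{proof}

\section{Proofs of the main results}\label{sec:proofs}

\subsection{Proofs of Theorems~\ref{thm:cap} and~\ref{thm:main}}
By scaling, it suffices to prove Theorem~\ref{thm:cap} for $k=1$. The claim is then
\begin{equation}\label{eq:goal}
 E_+(\Omg)+E_-(\Omg)<L\,\sigma(R)\qquad\text{for all }R\in[R_A,R_L].
\end{equation}

Let $R\le3$. Adding~\eqref{eq:in} and~\eqref{eq:out} gives
\[
 E_++E_--L\sigma(R)\le2\pi(R_L-R)R\Big(\sigma'(R)-\frac1{I_0(R)^2}\Big)
 -\frac{\pi(R^2-R_A^2)}{I_0(R)^2}.
\]
Both terms on the right are non-positive by Lemma~\ref{lem:bessel}\,(i). At least one is
negative, because $R_A<R_L$.

Let $R>3$. Since $\sigma$ increases on $[3,\infty)$, we may replace $R$ by
$\max\{3,R_A\}$. The only case not yet covered is $R=R_A>3$. If $a\ge1$, then
$\Omg\in\cK$, and \eqref{eq:goal} follows from Proposition~\ref{prop:barrier}
and~\eqref{eq:sum}. If $a<1$, then $L/\pi>R^2+1>10$ and $A/L<a<1$. Now~\eqref{eq:crude}
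and Lemma~\ref{lem:bessel}\,(ii) give
\[
 \frac{E_++E_-}L<1+\frac1{10}+\tanh1<1.87<2-\frac1{36}-\frac2{100}<\sigma(R).
\]
This proves Theorem~\ref{thm:cap}.

For Theorem~\ref{thm:main} write $\lm_1(\alpha\delta_\cC)=-k^2$, and let $u$ be the
minimizer for $\Cp_k(\Sg)$. By~\eqref{eq:secular} and Theorem~\ref{thm:cap},
\[
 \mathfrak h_{\alpha\delta_\Sg}[u]+k^2\|u\|^2_{L^2(\dR^2)}=\Cp_k(\Sg)-\alpha L<0 .
\]
Hence $\lm_1(\alpha\delta_\Sg)<-k^2$ by~\eqref{eq:minmax}.\qed

\subsection{Proofs of Corollaries~\ref{cor:kernel} and~\ref{cor:maxmin}}
Let $G_k(x):=K_0(k|x|)/2\pi$, and equip $H^1(\dR^2)$ with the scalar product
$\int(\nabla u\cdot\nabla v+k^2uv)\dd x$. The functional $u\mapsto\int_\Sg u\dd s$ is
represented by $G_k*\delta_\Sg$. Applying it to the minimizer for $\Cp_k(\Sg)$ and using
the Cauchy--Schwarz inequality, we get
\[
 L^2\le\Cp_k(\Sg)\int_\Sg\int_\Sg G_k(x-y)\dd s(x)\dd s(y).
\]
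For a circle this is an equality, because $G_k*\delta_\cC$ is constant on $\cC$. Thus
Theorem~\ref{thm:cap} gives Corollary~\ref{cor:kernel} for the kernel $K_0(kr)$.
Integration against $m$ gives the general case. The kernel $r^{-p}$ corresponds to a
multiple of $k^{p-1}\dd k$.

For Corollary~\ref{cor:maxmin} let $\cC_t$ be the circle of radius $R+t$ concentric with
$\cC$. The form $\mathfrak h_{\mu_\circ}$ is the average of the forms
$\mathfrak h_{\alpha\delta_{\cC_t}}$ with respect to $\mu_\bot/\alpha$. Hence, as
in~\cite[Thm.~3.6]{EL21}, the infimum on the right-hand side equals
$\lm_1(\alpha\delta_{\cC_t})$ for some $t\in[-d,0]$. The loop $\Sg_t$ is convex and is
not a circle. Its length is $L+2\pi t\ge2\pi(R+t)$. Since $t\le0$, it encloses the area
$A+Lt+\pi t^2\le\pi(R+t)^2$. By Theorem~\ref{thm:main},
$\lm_1(\alpha\delta_{\Sg_t})<\lm_1(\alpha\delta_{\cC_t})$, and the claim follows.\qed

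\subsection{Proof of Theorem~\ref{thm:soft}}
After scaling, $\lm_1(\mu_\circ)=-1$ and $R\le3$. The ground state for $\mu_\circ$ is a
radial function $f(|x|)$, see~\cite[Prop.~4.1]{EL21}. We take it positive, with
$f(0)=1$. Let $m$ be the measure $\mu_\bot$ shifted to $[R-d,R]$. Then $f$ is Lipschitz
and solves
\begin{equation}\label{eq:ode}
 -(rf')'+rf=rf\,m
\end{equation}
in the sense of distributions. In particular, $f=I_0$ on $[0,R-d]$, and $f$ is a
multiple of $K_0$ on $[R,\infty)$. Put $e=f'^2+f^2$. Testing~\eqref{eq:ode} with $f$ and
with $f/r$, we obtain
\begin{equation}\label{eq:moments}
\begin{gathered}
 \int_0^\infty e\,r\dd r=\int f^2r\dd m,\\
 \int_0^\infty e\dd r-\int f^2\dd m=\int_0^\infty\frac{ff'}r\dd r
 =\int_0^\infty\frac{f^2-1}{2r^2}\dd r=:\Gamma(f).
\end{gathered}
\end{equation}

The Wronskian $r(f'I_0-fI_0')$ vanishes near $0$ and is non-increasing
by~\eqref{eq:ode}. Hence $f\le I_0$ on $[0,R]$. It follows that $f\le f_*$ everywhere,
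where $f_*$ is the function from the proof of Proposition~\ref{prop:parallel}. The
function $f_*$ solves~\eqref{eq:ode} with $m=\sigma(R)\delta_R$. So
\eqref{eq:moments}, \eqref{eq:integrals} and Lemma~\ref{lem:bessel}\,(i) give
\[
 \Gamma(f)\le\Gamma(f_*)=R\,I_0(R)^2\sigma'(R)<R .
\]

Lemma~\ref{lem:transplant} applies to $f$, because $e\ge1$ on $(0,R-d)$ and
\eqref{eq:level} is an equality on $[-d,0]$. Let $u=f(R+t)$ and $\xi=R_L-R$. Then
$\int u^2\dd\mu=2\pi\int f^2(r+\xi)\dd m$, and therefore
\[
 \mathfrak h_\mu[u]+\|u\|^2_{L^2(\dR^2)}
 \le2\pi(R_L-R)\big(\Gamma(f)-R\big)-\pi(R^2-R_A^2)<0 .
\]
Thus $\lm_1(\mu)<-1$.\qed

\subsection{Proof of Proposition~\ref{prop:annuli}}
We scale so that $\lm_1(\alpha\delta_\cC)=-1$. Then $\alpha=\sigma(R)$, and large values
of $\alpha R$ correspond to large $R$. Let $\Omg$ be the annulus with radii
$r_{1,2}=\frac12(R^{3/2}\mp R^{1/2})$. Its area is $\pi R^2$. Recall that
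\[
 rI_0(r)K_0(r)=\frac12+\frac1{16r^2}+O(r^{-4}),\qquad r\to\infty .
\]
For $|x|=r_i$ and $\{i,j\}=\{1,2\}$ we have
\[
 \int_{\partial\Omg}G_1(x-y)\dd s(y)=r_iI_0(r_i)K_0(r_i)+r_jI_0(r_1)K_0(r_2)
 =\frac12+O(R^{-3}),
\]
since the second term is $O(\mathrm e^{-\sqrt R})$. Let
$\mathsf T\colon H^1(\dR^2)\to L^2(\partial\Omg)$ be the trace operator. The operator
$\mathsf T\mathsf T^*$ has the kernel $G_1(x-y)$, so the Schur test gives
$\|\mathsf T\|^2\le\frac12+O(R^{-3})$. On the other hand,
$\frac1\alpha=\frac12+\frac1{16R^2}+O(R^{-4})$. Hence $\alpha\|\mathsf T\|^2<1$ for
large $R$, and
\[
 \mathfrak h_{\alpha\delta_{\partial\Omg}}[u]+\|u\|^2_{L^2(\dR^2)}
 \ge\big(1-\alpha\|\mathsf T\|^2\big)\|u\|^2_{H^1(\dR^2)} .
\]
This shows that $\lm_1(\alpha\delta_{\partial\Omg})>-1$.\qed

\appendix
\section{The Hamilton--Jacobi inequality}\label{app:HJ}

Here we prove Lemma~\ref{lem:HJ}. We drop the subscript $\eps$ and write $\theta$ for
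$\theta(R)$, so that $-0.01<\theta<0$. Put
\[
 X=\frac1a,\quad Y=\frac1b,\quad Z=\frac1R,\quad T=X+Y,\quad N=X^2+XY+Y^2,\quad
 C=\frac S{2R}=\frac T{2Z}.
\]
The assumptions give
\[
 0<Y<X\le1,\qquad XY=Z^2\le\tfrac19,\qquad C>1,\qquad
 T\le1+Z^2\le\tfrac{10}9,\qquad N\le T^2\le\tfrac{10}9T .
\]
With $M:=\frac12(p+q)$ and $B:=\frac12-\frac{\eps T}8+\frac N8>0$ we have
\begin{equation}\label{eq:pq}
 q=M+\frac\eps2B(X-Y),\qquad p=M-\frac\eps2B(X-Y).
\end{equation}

\subsection*{Step 1: splitting}
Let $\varphi(r):=(rs(r))'-1=\frac1{8r^2}-\frac\eps{4r^3}$. By~\eqref{eq:W}
and~\eqref{eq:rho},
\[
 \partial_aW=1+\varphi(a)+\theta+Cb\,\theta'(R),\qquad
 b\big(s(b)^2-1\big)=\eps\big(1+\varphi(b)\big)+b\rho(b).
\]
Eliminating $\theta'$ by~\eqref{eq:theta}, we find
\begin{multline*}
 bp^2-b-\eps\,\partial_aW=\eps\big(\varphi(b)-\varphi(a)\big)+b\big(\rho(b)-C\rho(R)\big)\\
 +b\theta\big[g(b)-g(R)-(C-1)(g(R)+\theta)\big].
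\end{multline*}
The same identity holds with $a\leftrightarrow b$ and $p\leftrightarrow q$. Hence
$pqD=D_0+|\theta|D_1$, where
\begin{align*}
 D_0&=\eps\big(\varphi(b)-\varphi(a)\big)(q-p)
 +bq\big(\rho(b)-C\rho(R)\big)+ap\big(\rho(a)-C\rho(R)\big),\\
 D_1&=(C-1)(g(R)+\theta)(bq+ap)-bq\big(g(b)-g(R)\big)-ap\big(g(a)-g(R)\big).
\end{align*}
We show that both are positive.

\subsection*{Step 2: positivity of $D_0$}
Let $F(x):=\frac{25}{64}x^3-\frac\eps{32}x^4+\frac1{64}x^5$ and
$\gamma:=F(Z)/Z^3>0$. Then
\begin{gather*}
 b\big(\rho(b)-C\rho(R)\big)=F(Y)-\tfrac12\gamma ZTX,\qquad
 a\big(\rho(a)-C\rho(R)\big)=F(X)-\tfrac12\gamma ZTY,\\
 \varphi(a)-\varphi(b)=(X-Y)\Big(\frac T8-\frac{\eps N}4\Big).
\end{gather*}
Using~\eqref{eq:pq} we obtain
\begin{equation}\label{eq:D0}
 \frac{D_0}{(X-Y)^2}=MP-BH,\qquad H:=\frac T8-\frac{\eps N}4+\frac{\eps J}2,
\end{equation}
where
\[
 P:=\frac{F(X)+F(Y)-\frac12\gamma ZT^2}{(X-Y)^2},\qquad
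 J:=\frac{F(X)-F(Y)}{X-Y}+\frac{\gamma ZT}2 .
\]
The numerator of $P$ is $\frac{25}{64}U_3-\frac\eps{32}U_4+\frac1{64}U_5$ with
$U_n:=X^n+Y^n-\frac12Z^{n-2}T^2$. Since $4Z\le(\sqrt X+\sqrt Y)^2$, we have
\begin{gather*}
 U_3=T\Big[(X-Y)^2-\frac Z2\big(\sqrt X-\sqrt Y\big)^2\Big]\ge\frac78T(X-Y)^2,\\
 U_4=(X-Y)^2\Big(T^2-\frac{Z^2}2\Big)\ge0,\qquad U_5\ge Z^2U_3\ge0 .
\end{gather*}

\emph{The case $\eps=+$.} Here
\[
 M>0.99,\qquad B\le\frac12+\frac T{72}<0.52,\qquad
 P\ge T\Big(\frac{175}{512}-\frac T{32}\Big)>0.3\,T .
\]
We have $F'(x)\le\frac{75}{64}x^2$ on $[0,1]$ and $\gamma\le\frac{25}{64}$. Thus
$J\le\frac{25}{64}\big(N+\frac T6\big)$, and $H\le\frac T8+\frac{25}{768}T<0.16\,T$.
Hence $MP-BH>(0.297-0.084)T>0$.

\emph{The case $\eps=-$.} Here
\[
 M>0.52,\qquad B\le\frac12+\frac T8+\frac{T^2}8<0.8,\qquad
 P\ge\frac{175}{512}T>0.34\,T .
\]
Now $J\ge\frac{25}{64}N$, so $H\le\frac T8+\frac7{128}N<0.19\,T$. Hence
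$MP-BH>(0.176-0.152)T>0$.

In both cases $D_0>0$ by~\eqref{eq:D0}.

\subsection*{Step 3: positivity of $D_1$}
From~\eqref{eq:g}, $XY=Z^2$ and $T=2CZ$ we get
\begin{align*}
 X\big(g(b)-g(R)\big)+Y\big(g(a)-g(R)\big)&=\eps Z^4(C-1)\big(C+\tfrac12\big),\\
 X\big(g(b)-g(R)\big)-Y\big(g(a)-g(R)\big)&=\tfrac12Z^2(X-Y)\big(1-\tfrac\eps2(T+Z)\big).
\end{align*}
We also have $b=X/Z^2$, $a=Y/Z^2$ and $(X-Y)^2=4Z^2(C^2-1)$. With~\eqref{eq:pq} this
gives
\[
 \frac{Z^2D_1}{C-1}=(g(R)+\theta)(qX+pY)-\eps Z^4\Lambda,
\]
where
\[
 \Lambda:=M\big(C+\tfrac12\big)+B(C+1)\big(1-\tfrac\eps2(T+Z)\big).
\]
Note that $g(R)+\theta>1$. For $\eps=-$ we have $\Lambda>0$, so $D_1>0$. For $\eps=+$ we
have $q>p$, and therefore $qX+pY\ge MT=2MCZ$. Moreover,
$\Lambda\le\frac32MC+2BC<3MC$. Thus
\[
 \frac{Z^2D_1}{C-1}>MCZ\,(2-3Z^3)>0 .
\]
This completes the proof of Lemma~\ref{lem:HJ}.\qed

\begin{thebibliography}{BEKS94}

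\bibitem[B77]{B77} M.~Bareket, On an isoperimetric inequality for the first eigenvalue
of a boundary value problem, \emph{SIAM J. Math. Anal.} \textbf{8} (1977), 280--287.

\bibitem[BEKS94]{BEKS94} J.~F.~Brasche, P.~Exner, Yu.~A.~Kuperin and P.~\v{S}eba,
Schr\"odinger operators with singular interactions, \emph{J. Math. Anal. Appl.}
\textbf{184} (1994), 112--139.

\bibitem[DSZ26]{DSZ26} G.~Dai, Y.~Sun and Y.~Zhang, The sharp planar threshold in
Bareket's conjecture, arXiv:2612.09325.

\bibitem[E05]{E05} P.~Exner, An isoperimetric problem for leaky loops and related
mean-chord inequalities, \emph{J. Math. Phys.} \textbf{46} (2005), 062105.

\bibitem[EHL99]{EHL99} P.~Exner, E.~M.~Harrell and M.~Loss, Optimal eigenvalues for some
Laplacians and Schr\"odinger operators depending on curvature, \emph{Oper. Theory Adv.
Appl.} \textbf{108} (1999), 47--58.

\bibitem[EHL06]{EHL06} P.~Exner, E.~M.~Harrell and M.~Loss, Inequalities for means of
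chords, with application to isoperimetric problems, \emph{Lett. Math. Phys.} \textbf{75}
(2006), 225--233.

\bibitem[EK15]{EK15} P.~Exner and H.~Kova\v{r}\'ik, \emph{Quantum Waveguides}, Springer,
Cham, 2015.

\bibitem[EL21]{EL21} P.~Exner and V.~Lotoreichik, Optimization of the lowest eigenvalue
of a soft quantum ring, \emph{Lett. Math. Phys.} \textbf{111} (2021), 28. Numbering as
in arXiv:2011.02257.

\bibitem[EY02]{EY02} P.~Exner and K.~Yoshitomi, Asymptotics of eigenvalues of the
Schr\"odinger operator with a strong $\delta$-interaction on a loop, \emph{J. Geom.
Phys.} \textbf{41} (2002), 344--358.

\bibitem[FKN16]{FKN16} V.~Ferone, B.~Kawohl and C.~Nitsch, The elastica problem under
area constraint, \emph{Math. Ann.} \textbf{365} (2016), 987--1015.

\bibitem[FK15]{FK15} P.~Freitas and D.~Krej\v{c}i\v{r}\'ik, The first Robin eigenvalue
with negative boundary parameter, \emph{Adv. Math.} \textbf{280} (2015), 322--339.

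\bibitem[G83]{G83} M.~E.~Gage, An isoperimetric inequality with applications to curve
shortening, \emph{Duke Math. J.} \textbf{50} (1983), 1225--1229.

\bibitem[G90]{G90} M.~E.~Gage, Positive centers and the Bonnesen inequality,
\emph{Proc. Amer. Math. Soc.} \textbf{110} (1990), 1041--1048.

\bibitem[GO99]{GO99} M.~Green and S.~Osher, Steiner polynomials, Wulff flows, and some
new isoperimetric inequalities for convex plane curves, \emph{Asian J. Math.} \textbf{3}
(1999), 659--676.

\bibitem[H64]{H64} P.~Hartman, Geodesic parallel coordinates in the large,
\emph{Amer. J. Math.} \textbf{86} (1964), 705--727.

\bibitem[KL18]{KL18} D.~Krej\v{c}i\v{r}\'ik and V.~Lotoreichik, Optimisation of the
lowest Robin eigenvalue in the exterior of a compact set, \emph{J. Convex Anal.}
\textbf{25} (2018), 319--337.

\bibitem[L18]{L18} V.~Lotoreichik, Spectral isoperimetric inequality for the
$\delta'$-interaction on a contour, arXiv:1810.05457.

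\bibitem[NIST]{NIST} F.~W.~J.~Olver et al. (eds.), \emph{NIST Handbook of Mathematical
Functions}, Cambridge University Press, 2010.

\bibitem[PW61]{PW61} L.~E.~Payne and H.~F.~Weinberger, Some isoperimetric inequalities
for membrane frequencies and torsional rigidity, \emph{J. Math. Anal. Appl.} \textbf{2}
(1961), 210--216.

\bibitem[P60]{P60} G.~P\'olya, Two more inequalities between physical and geometrical
quantities, \emph{J. Indian Math. Soc.} \textbf{24} (1960), 413--419.

\bibitem[PS51]{PS51} G.~P\'olya and G.~Szeg\H{o}, \emph{Isoperimetric Inequalities in
Mathematical Physics}, Princeton University Press, 1951.

\bibitem[S01]{S01} A.~Savo, Lower bounds for the nodal length of eigenfunctions of the
Laplacian, \emph{Ann. Global Anal. Geom.} \textbf{19} (2001), 133--151.

\bibitem[S14]{S14} R.~Schneider, \emph{Convex Bodies: The Brunn--Minkowski Theory},
2nd ed., Cambridge University Press, 2014.

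\end{thebibliography}

\end{document}
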